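\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\GB}{$\mathsf{GB}$}
\newcommand{\F}{\mathbb{F}}

\title[Non-even oriented bond matroids]{A short proof of the characterisation of non-even oriented bond matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heuer, Steiner and Wiederrecht proved that an oriented bond matroid is non-even precisely when it has no generalised butterfly minor $M^\ast(\vec K_{m,n})$ with $m,n\ge 2$ and $m+n$ odd.
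In this paper we give a short and self-contained proof of their theorem.
In a minimal obstruction, we glue together solutions for the contractions of the edges at a source, and obtain an edge set with the correct parity on all directed bonds but one.
Uncrossing two directed cuts then determines the obstruction.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{even dicycle problem} is to decide whether a digraph has a directed cycle with an even number of edges.
It can be solved in polynomial time by the work of Robertson, Seymour and Thomas~\cite{RST} and of McCuaig~\cite{McC}.
Earlier, Seymour and Thomassen~\cite{ST} had shown it to be equivalent to recognising the \emph{non-even} digraphs, those in which some edge set has odd intersection with all directed cycles.
They also found the obstructions to this property, which are the odd cycles with every edge replaced by two anti-parallel edges.
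Heuer, Steiner and Wiederrecht~\cite{HSW} carried these notions over to oriented matroids and proved a dual theorem, in which directed bonds take the place of directed cycles.
Our aim is to simplify the proof of that theorem.

\subsection{Non-Even Oriented Bond Matroids}

Two definitions are needed for the statement.

\begin{definition}[\cite{HSW}]
An oriented regular matroid is \emph{non-even} if some set of its elements has odd intersection with each of its directed circuits.
\end{definition}

\begin{definition}[\cite{HSW}]
An element $e$ of an oriented regular matroid is \emph{butterfly-contractible} if it is the only negative element of some signed cocircuit.
The \emph{generalised butterfly minors}, or \emph{\GB-minors}, are the results of repeatedly deleting elements and contracting butterfly-contractible elements.
\end{definition}

We write $M^\ast(D)$ for the oriented bond matroid of a digraph $D$.
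The digraph $\vec K_{m,n}$ consists of $m$ sources, $n$ sinks and one edge from each source to each sink.
The following is the main result of~\cite{HSW}.

\begin{theorem}[\cite{HSW}]\label{thm:main}
For an oriented bond matroid $\vec M$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\vec M$ is non-even.
\item[(ii)] $\vec M$ has no \GB-minor isomorphic to $M^\ast(\vec K_{m,n})$ with $m,n\ge 2$ and $m+n$ odd.
\end{enumerate}
\end{theorem}

The only earlier proof we know is the original one.\footnote{Our description of~\cite{HSW} follows the arXiv version of October 2020.}
It first constructs bases of the cut space that consist of directed bonds and are adapted to a given forest.
These bases show that certain forests of a minimal obstruction lie in a directed bond, which in four further steps confines the obstructions to a three-parameter family of layered digraphs.
The non-even members of this family are classified by means of $T$-joins, planar duality and the theorem of Seymour and Thomassen.
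A second minor argument then discards the members that are not minimal.

Our proof needs no bases, no intermediate family, no planar duality and no result from~\cite{ST}.
It rests on two observations about a source $s$ of a minimal obstruction.
First, every directed bond other than the set of edges at $s$ survives the contraction of some edge at $s$, and the solutions for these contractions can be glued together.
Second, if $u$ and $v$ are distinct out-neighbours of $s$, then uncrossing their sets of ancestors expresses the one remaining bond as a sum of four directed cuts.
By minimality these cuts cover all edges, and the digraph can be read off from this.

These two steps are what is new.
From~\cite{HSW} we take the translation into digraphs and its terminology, the easy Lemmas~\ref{lem:minors} and~\ref{lem:examples}, the reduction to acyclic and transitively reduced digraphs, and the idea of looking at sources and at the cuts defined by sets of ancestors.
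Everything we use from there is proved again below.
Uncrossing directed cuts is a classical technique, familiar from Lov\'asz's proof~\cite{Lov} of the Lucchesi--Younger theorem.

Section~\ref{sec:background} fixes notation and collects elementary facts about cuts.
Section~\ref{sec:dijoin} contains the proof of Theorem~\ref{thm:main}, together with its version for digraphs (Theorem~\ref{thm:digraphs}).

\section{Background}\label{sec:background}

We write $X+Y$ for the symmetric difference of two sets.

\subsection*{Digraphs}

Digraphs are finite, and loops and parallel edges are allowed.
Connectivity always refers to the underlying graph.
For a digraph $D=(V,E)$ and $X\subseteq V$, the \emph{cut} $\delta(X)$ is the possibly empty set of edges with exactly one end in $X$.
It is \emph{directed} if no edge enters $X$ or no edge leaves $X$.
A \emph{bond} is a minimal non-empty cut.
The bonds of $D$ are those of its components, and the following facts are standard.
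\begin{enumerate}
\item[(B1)] If $D$ is connected, then $\delta(X)$ is a bond if and only if $X$ and $V\setminus X$ are non-empty and induce connected subgraphs.
\item[(B2)] The directed bonds of the contraction $D/e$ are the directed bonds of $D$ that avoid $e$.
\item[(B3)] Every directed cut is a disjoint union of directed bonds.
\end{enumerate}
To see (B3) for connected $D$, split $\delta(X)$ into the cuts $\delta(K)$ of the components $K$ of $D[X]$, and split each $\delta(K)$ into the cuts of the components of $D-K$.
The latter are directed, and they are bonds by (B1).

\subsection*{Parities}

A set $J\subseteq E$ is \emph{odd on} $B\subseteq E$ if $|J\cap B|$ is odd.
Let $d_J(X)\in\F_2$ be the parity of $|J\cap\delta(X)|$.
For a vertex $x$ we simply write $\delta(x)$ and $d_J(x)$.
Counting the ends of edges gives
\begin{equation}\label{eq:additive}
d_J(X)=\sum_{x\in X}d_J(x),\qquad\text{and hence}\qquad d_J(X+Y)=d_J(X)+d_J(Y).
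\end{equation}
We shall use two more properties.
\begin{enumerate}
\item[(P1)] If $J$ and $J'$ are both odd on every directed bond contained in a directed cut $\delta(X)$, then $d_J(X)=d_{J'}(X)$.
\item[(P2)] If $D$ is connected, $s\in V$ and $t\colon V\setminus\{s\}\to\F_2$, then some $J\subseteq E$ satisfies $d_J(w)=t(w)$ for all $w\ne s$.
\end{enumerate}
Property (P1) is immediate from (B3).
For (P2), choose an undirected path from $s$ to each $w$ with $t(w)=1$, and let $J$ be the symmetric difference of their edge sets.

\subsection*{Oriented Bond Matroids}

We refer to~\cite{OM} for oriented matroids.
The oriented regular matroid $M^\ast(D)$ has ground set $E$.
Its signed circuits are the bonds of $D$, split according to the direction in which the edges cross, so its directed circuits are the directed bonds.
Its signed cocircuits are the cycles of the underlying graph, split into forward and backward edges.
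Moreover, $M^\ast(D)-e=M^\ast(D/e)$ and $M^\ast(D)/e=M^\ast(D-e)$.

A non-loop edge $e$ is \emph{deletable} if $D-e$ has a directed path from the tail of $e$ to its head.
A \emph{cut minor} of $D$ arises by repeatedly contracting edges, deleting deletable edges and deleting isolated vertices.
By the description of the signed cocircuits, the butterfly-contractible elements of $M^\ast(D)$ are the deletable edges and the loops of $D$.
Deleting a loop has the same effect as contracting it.
Hence \emph{the \GB-minors of $M^\ast(D)$ are exactly the oriented bond matroids of the cut minors of $D$.}

\section{Digraphs With an Odd Dijoin}\label{sec:dijoin}

\begin{definition}[\cite{HSW}]
An \emph{odd dijoin} of a digraph is an edge set that is odd on every directed bond.
\end{definition}

Thus $M^\ast(D)$ is non-even exactly when $D$ has an odd dijoin.
We first check that this property passes to cut minors.

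\begin{lemma}\label{lem:minors}
Let $e$ be an edge of a digraph $D$.
\begin{enumerate}
\item[(i)] If $D$ has an odd dijoin, then so does $D/e$.
\item[(ii)] If $e$ is deletable, then $D$ has an odd dijoin if and only if $D-e$ has one.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from (B2).
For (ii) we may assume that $D$ is connected.
Let $P$ be a directed path in $D-e$ from the tail of $e$ to its head.
A directed cut of $D-e$ is crossed at most once by $P$.
So either $e$ and $P$ cross it in the same direction, or both lie entirely on one side.
In either case, adding $e$ keeps the cut directed and does not affect whether its sides are connected.
By (B1), the same vertex sets define directed bonds in $D$ and in $D-e$.
Hence a set avoiding $e$ is an odd dijoin of $D$ if and only if it is one of $D-e$.
Finally, an odd dijoin $J$ of $D$ that contains $e$ can be replaced by $J+(E(P)\cup\{e\})$, since a cycle meets every cut evenly.
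\end{proof}

A \emph{diamond} has vertices $h_1,h_2,x_1,\dots,x_n$ with $n\ge2$.
For each $i$ it has either the edges $(x_i,h_1),(x_i,h_2)$ or the edges $(h_1,x_i),(h_2,x_i)$, and it has no other edges.

\begin{lemma}\label{lem:examples}
Let $m,n\ge2$.
\begin{enumerate}
\item[(i)] $\vec K_{m,n}$ has an odd dijoin if and only if $m+n$ is even.
\item[(ii)] Every diamond $D$ with $n+2$ vertices satisfies $M^\ast(D)\simeq M^\ast(\vec K_{n,2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If both sides of a bond have at least two vertices, then by (B1) each contains a source and a sink, and edges cross in both directions.
So the directed bonds are the cuts $\delta(x)$, and $J$ is an odd dijoin if and only if $d_J(x)=1$ for all $x$.
By (P2) this can be arranged at all vertices but one.
Since $\sum_x d_J(x)=0$, it then holds at the last vertex if and only if $m+n$ is even.

(ii) Traversed from $h_1$ to $h_2$, the path $h_1x_ih_2$ has one forward edge $a_i$ and one backward edge $b_i$.
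So the signed cocircuits of $M^\ast(D)$ are the pairs $(\{a_i,b_j\},\{b_i,a_j\})$ with $i\neq j$, no matter which of the $x_i$ are sources.
If all of them are, the diamond is $\vec K_{n,2}$.
\end{proof}

\subsection{The minimal obstructions}

A \emph{minimal obstruction} is a connected digraph without an odd dijoin all of whose cut minors with fewer edges have one.
The next proposition is the core of the proof.

\begin{proposition}\label{prop:core}
Every minimal obstruction $D=(V,E)$ is a diamond or is isomorphic to $\vec K_{m,n}$ for some $m,n\ge2$.
\end{proposition}

\begin{proof}
For every edge $e$ fix an odd dijoin $J_e$ of $D/e$.
By (B2), the set $J_e$ is odd on every directed bond of $D$ that avoids $e$.

An edge $e$ on a directed cycle lies in no directed bond, so $J_e$ would be an odd dijoin of $D$.
Hence $D$ is acyclic.
By Lemma~\ref{lem:minors}(ii) it has no deletable edge, and in particular no parallel edges.
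It has no bridge $e$, as otherwise $J_e\cup\{e\}$ would be an odd dijoin.
Since $D$ is connected and $E\ne\emptyset$, every vertex therefore has at least two neighbours.

Write $x\le y$ if there is a directed path, possibly trivial, from $x$ to $y$.
This is a partial order, and as no edge is deletable,
\begin{equation}\label{eq:reduced}
x<y<z\quad\text{implies}\quad(x,z)\notin E.
\end{equation}

\begin{claim}\label{cl:glue}
For every source $s$, some $J\subseteq E$ is odd on all directed bonds other than $\delta(s)$.
\end{claim}

Let $N$ be the set of out-neighbours of $s$, and for $u\in N$ abbreviate $d_{J_{(s,u)}}$ to $d_u$.
Given a vertex $w\neq s$, put
\[
W:=\begin{cases}
\{x \mid x\ge w\}&\text{if } s<w,\\
\{x \mid x\le w\}&\text{otherwise.}
\end{cases}
\]
The cuts $\delta(W)$ and $\delta(W\setminus\{w\})$ are directed.
The set $W$ contains neither $s$ nor any $u\in N\setminus\{w\}$, by~\eqref{eq:reduced} in the first case and by transitivity in the second.
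So for every such $u$ both cuts avoid $(s,u)$.
By (P1), the value
\[
t(w):=d_u(w)=d_u(W)+d_u(W\setminus\{w\})
\]
does not depend on the choice of $u$ in the non-empty set $N\setminus\{w\}$.
Use (P2) to choose $J$ with $d_J(w)=t(w)$ for all $w\ne s$.

Now let $B\neq\delta(s)$ be a directed bond, say $B=\delta(U)$ with $s\notin U$.
Being a minimal non-empty cut, $B$ does not contain $\delta(s)$, so some $u\in N$ lies outside $U$.
Then $d_J(U)=\sum_{w\in U}t(w)=d_u(U)=1$, because $B$ avoids $(s,u)$.
This proves Claim~\ref{cl:glue}.
\medskip

For the next two claims, let $u$ and $v$ be any two distinct out-neighbours of a source $s$, and put
\[
X:=\{x\mid x\le u\},\qquad Y:=\{x\mid x\le v\}.
\]
By~\eqref{eq:reduced}, the only out-neighbour of $s$ in $X$ is $u$, and the only one in $Y$ is $v$.

\begin{claim}\label{cl:uncross}
Every edge leaves $X$ or leaves $Y$.
\end{claim}

Take $J$ from Claim~\ref{cl:glue}.
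Since $J$ is not an odd dijoin, $\delta(s)$ is a directed bond and $d_J(s)=0$.
The four sets
\[
Z_1:=X,\qquad Z_2:=Y,\qquad Z_3:=X\cup Y,\qquad Z_4:=(X\cap Y)\setminus\{s\}
\]
satisfy $Z_1+Z_2+Z_3+Z_4=\{s\}$.
No edge enters any of them; for $Z_4$ this holds because $s$ has no out-neighbour in $X\cap Y$.
Each directed cut $\delta(Z_i)$ avoids $(s,u)$ or $(s,v)$, so $J$ is odd on all directed bonds contained in it.

Suppose that an edge $e$ leaves neither $X$ nor $Y$.
Then $e$ avoids $\delta(X)$ and $\delta(Y)$, and therefore also $\delta(X\cup Y)$ and $\delta(X\cap Y)=\delta(s)\cup\delta(Z_4)$.
So $J_e$ is odd on $\delta(s)$ and on all directed bonds contained in any $\delta(Z_i)$.
Now~\eqref{eq:additive} and (P1) give
\[
1=d_{J_e}(s)=\sum_{i=1}^4 d_{J_e}(Z_i)=\sum_{i=1}^4 d_{J}(Z_i)=d_J(s)=0.
\]
This contradiction proves Claim~\ref{cl:uncross}.
\medskip

It remains to read off the digraph.
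Let $S$ be the set of all sources.

\begin{claim}\label{cl:shape}
Every edge has its tail in $S\cup\{u,v\}$, and every source sends an edge to both $u$ and $v$.
\end{claim}

We apply Claim~\ref{cl:uncross} three times.
If $x\in X\setminus\{u\}$, then the first edge of a directed path from $x$ to $u$ stays in $X$, so it leaves $Y$, and $x\in Y$.
By symmetry, $X\setminus\{u\}=X\cap Y=Y\setminus\{v\}$.
Next, no edge has its head in $X\cap Y$, so $X\cap Y\subseteq S$.
Finally, all tails of edges, and in particular all sources, lie in $X\cup Y$.
Thus $X=S\cup\{u\}$ and $Y=S\cup\{v\}$.
A directed path from a source to $u$ runs inside $X$ and has no source as an inner vertex, so it is a single edge.
The same holds for $v$, which proves Claim~\ref{cl:shape}.
\medskip

Let $H$ be the set of all out-neighbours of sources.
Each source has at least two out-neighbours, so $|H|\ge2$, and Claim~\ref{cl:shape} shows that $S\times H\subseteq E$.
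In particular, Claim~\ref{cl:shape} applies to any two distinct $u,v\in H$.

If $|H|\ge3$, then no vertex belongs to all such pairs $\{u,v\}$, so every edge has its tail in $S$.
Hence $D\simeq\vec K_{|S|,|H|}$, where $|S|\ge2$ since every vertex has at least two neighbours.

If $H=\{u,v\}$, then $u$ and $v$ are non-adjacent by~\eqref{eq:reduced}.
A vertex outside $S\cup H$ sends no edge and can receive edges only from $u$ and $v$.
Having two neighbours, it receives one from each.
As $u$ also has at least two neighbours, $D$ is a diamond.
\end{proof}

We can now derive both forms of the characterisation.

\begin{theorem}[\cite{HSW}]\label{thm:digraphs}
A digraph $D$ has no odd dijoin if and only if it has a cut minor with an odd number of vertices that is a diamond or is isomorphic to $\vec K_{m,n}$ with $m,n\ge2$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:examples}, a diamond or a digraph $\vec K_{m,n}$ with $m,n\ge 2$ lacks an odd dijoin exactly when its number of vertices is odd.
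So if $D$ has a cut minor as stated, it has no odd dijoin by Lemma~\ref{lem:minors}.

Conversely, if $D$ has no odd dijoin, then one of its components has none.
This component is a cut minor of $D$, since the other components can be contracted to isolated vertices and deleted.
Among the connected cut minors of $D$ without an odd dijoin, choose one with the fewest edges.
Its cut minors are connected, so it is a minimal obstruction, and Proposition~\ref{prop:core} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\vec M\simeq M^\ast(D)$.
If $\vec M$ is non-even, then all cut minors of $D$ have odd dijoins by Lemma~\ref{lem:minors}.
So all \GB-minors of $\vec M$ are non-even, and (ii) follows from Lemma~\ref{lem:examples}(i).
Otherwise $D$ has no odd dijoin, and hence it has a cut minor $D'$ as in Theorem~\ref{thm:digraphs}.
By Lemma~\ref{lem:examples}(ii), the \GB-minor $M^\ast(D')$ is isomorphic to $M^\ast(\vec K_{m,n})$ for some $m,n\ge2$ with $m+n$ odd.
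\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

It is also shown in~\cite{HSW} that the excluded minors in Theorem~\ref{thm:main} are minimal.
We did not need this, but it follows at once.
No edge of $\vec K_{m,n}$ is deletable.
If $s$ is an end of an edge $e$, then (P2) gives a set that is odd on $\delta(x)$ for all $x\ne s$, and so on every directed bond avoiding $e$.
Hence $\vec K_{m,n}/e$ has an odd dijoin.

Heuer, Steiner and Wiederrecht expect the same list to suffice beyond bond matroids.

\begin{conjecture}[\cite{HSW}]
The equivalence in Theorem~\ref{thm:main} holds for all oriented regular matroids.
\end{conjecture}

Our argument does not settle this conjecture, since both the gluing and the uncrossing step use the reachability order on the vertices.
It would be interesting to find a directed circuit that can play the part of $\delta(s)$ in a general minimal obstruction.

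\end{document}
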